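\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\int_{\mathbb{R}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of solitary waves by completing squares]
{An elementary proof of the stability of smooth solitary waves
of a generalized two-component Camassa-Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Liu and Qiao
that all smooth solitary waves of the generalized two-component Camassa-Holm
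system with $\sigma\leq1$ are orbitally stable in the energy space. The proof
rests on one identity for the two conserved quantities, obtained by completing
two squares. It uses no spectral theory, no modulation and no abstract
stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\begin{equation*}
u_t-u_{txx}+2\kappa u_x+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{equation*}
is a model for long waves in shallow water. Its solitary waves may be smooth,
peaked or cusped, depending on $\kappa$ and on the speed. Coupling the
velocity $u$ to a second unknown $\rho$, which measures the height of the free
surface, leads to the system
\begin{equation}\label{system}
\left\{\begin{array}{l}
u_t-u_{txx}-Au_x+3uu_x-\sigma(2u_xu_{xx}+uu_{xxx})+\rho\rho_x=0,\\
\rho_t+(\rho u)_x=0,
\end{array}\right.
\end{equation}
derived in \cite{CL}. Here $(u,\rho)\to(0,1)$ as $|x|\to\infty$, the constant
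$A$ comes from a background shear, and $\sigma$ is a real parameter. The choice
$\sigma=1$ gives the integrable two-component CH system \cite{CI}.

Constantin and Strauss \cite{CS2} proved that the smooth CH solitary waves are
orbitally stable, using the theory of Grillakis, Shatah and Strauss \cite{GSS}.
The same theory was applied to \eqref{system} by Zhang and Liu \cite{ZL} for
$\sigma=1$, and by Chen, Liu and Qiao \cite{CLQ} for all $\sigma\leq1$. The
proof in \cite{CLQ} determines the essential spectrum, the kernel and the
negative eigenvalues of a matrix Hessian by means of Weyl's theorem, a
Liouville transformation, Sturm oscillation theory and the min-max principle.
It then checks a convexity condition and appeals to \cite{GSS} for modulation,
constrained coercivity and the conclusion. Later work on trains of solitary
waves \cite{Liu,LuZ} also relies on coercivity of the Hessian.

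For waves with a singular crest there is a more direct method. Constantin and
Strauss \cite{CS1} proved the stability of the CH peakons by completing a
square on each side of a maximum point of the solution, a device that goes back
to Bogomolny \cite{Bo} in the case of kinks. Very recently Palacios \cite{Pa}
extended this to the CH cuspons. In his proof a convex function controls the
maximum, the square gives a first-order equation for weak limits, and
convergence of the energy makes the limits strong.

The purpose of this note is to show that the method also works for the smooth
waves of \eqref{system}, and gives the stability theorem of \cite{CLQ} in full
(Theorem \ref{thm_stability} below). Let $E$ and $F$ be the conserved
quantities and $\vec\varphi$ the wave. We attach to each nearby state $\vec u$
the speed $c$ of the solitary wave that has the same height as $\vec u$, and
prove that
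\begin{equation*}
c\big(E(\vec u)-E(\vec\varphi)\big)-\big(F(\vec u)-F(\vec\varphi)\big)
=R(\vec u)+D(c).
\end{equation*}
Here $R$ is the integral of a sum of two squares, and $D$ is a strictly convex
nonnegative function that vanishes at the speed of $\vec\varphi$. The left side
stays small along the flow, so both terms on the right do.

The closest argument is that of \cite{Pa}, and we have the same overall scheme.
The square in the second component is the nonlinear version of one that appears
in the Hessian in \cite{CLQ}, and the final argument by contradiction is of the
kind introduced by Cazenave and Lions \cite{CaL}. The main new point concerns
the smooth crest. Unlike the cuspon equation, our first-order equation does not
determine the wave: it is also solved by the wave with a flat piece of any
length inserted at the top. We exclude such a piece because it would carry
extra energy.

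In Section \ref{sec_solwaves} we derive the facts about the profile that are
needed. In Section \ref{sec_stab} we state and prove the stability theorem.
Neither section uses any result from the papers cited above.

\section{Solitary waves}\label{sec_solwaves}

Put $\eta=\rho-1$ and $\vec u=(u,\eta)$. We work in
$X=H^1(\R)\times L^2(\R)$, with the functionals
\begin{align*}
E(\vec u)&=\frac12\Int\big(u^2+u_x^2+\eta^2\big)\,dx=\frac12\|\vec u\|_X^2,\\
F(\vec u)&=\frac12\Int\big(u^3+\sigma uu_x^2+2u\eta+u\eta^2-Au^2\big)\,dx.
\end{align*}
Both are translation invariant, and both are smooth on $X$ because
$\|u\|_{L^\infty}\leq\|u\|_{H^1}/\sqrt2$. The following notions are those of
\cite{CLQ}.

\begin{definition}
A solution of \eqref{system} on $[0,T)$, $0<T\leq\infty$, is a distributional
solution $\vec u\in C([0,T);X)$ along which $E$ and $F$ are constant. A smooth
solitary wave of speed $c$ is a nonzero pair of smooth functions
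$\vec\varphi=(\varphi,\psi)\in H^1(\R)\times H^1(\R)$ such that
$\vec\varphi(x-ct)$ is a solution.
\end{definition}

Substituting $\vec\varphi(x-ct)$ in \eqref{system} and integrating once gives
\begin{equation}\label{profile}
\left\{\begin{array}{l}
(c-\sigma\varphi)\varphi_{xx}-\frac\sigma2\varphi_x^2
=(c+A)\varphi-\frac32\varphi^2-\psi-\frac12\psi^2,\\[2pt]
(c-\varphi)\psi=\varphi.
\end{array}\right.
\end{equation}
These equations say exactly that
\begin{equation}\label{critical}
cE'(\vec\varphi)-F'(\vec\varphi)=0.
\end{equation}

Although $A>0$ in \cite{CLQ}, we allow any real $A$. The reflection
$(u,\eta)(t,x)\mapsto(-u,\eta)(t,-x)$ is an isometry of $X$ that takes
solutions to solutions, replacing $(A,c,E,F)$ by $(-A,-c,E,-F)$. So waves of
negative speed reduce to waves of positive speed.

The function
\begin{equation*}
g(y)=y+A-\frac1y,\qquad y>0,
\end{equation*}
has $g'>0$, and its only zero is $A_1=\frac12\big(-A+\sqrt{A^2+4}\big)>0$. When
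$c-s\geq A_1$ and $c-\sigma s>0$, we set
\begin{equation*}
G_c(s)=s\sqrt{\frac{g(c-s)}{c-\sigma s}}.
\end{equation*}

\begin{proposition}\label{prop_profile}
Let $\sigma\leq1$ and let $(\varphi,\psi)$ be a smooth solitary wave of speed
$c$. Then $c\neq0$. If $c>0$, then $c>A_1$ and, after a translation,
$0<\varphi(x)<\varphi(0)=c-A_1$ for $x\neq0$ and
\begin{equation}\label{firstorder}
\varphi_x=-\sgn(x)\,G_c(\varphi),\qquad \psi=\frac{\varphi}{c-\varphi}.
\end{equation}
\end{proposition}

\begin{proof}
The second equation of \eqref{profile} reads $(c-\varphi)(1+\psi)=c$. If $c=0$,
then $\varphi=0$ on the open set $\{\psi\neq-1\}$, and there the first equation
gives $\psi\in\{0,-2\}$. Thus $\psi$ takes at most three values. Hence
$\psi\equiv0$ and then $\varphi\equiv0$, which is excluded.

Let $c>0$. Then $\varphi$ never equals $c$, so $\varphi<c$,
$\psi=\varphi/(c-\varphi)$ and $\varphi\not\equiv0$. With $V(s)=s^2g(c-s)$, the
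first equation of \eqref{profile} and its first integral are
\begin{equation}\label{scalar}
(c-\sigma\varphi)\varphi_{xx}-\tfrac\sigma2\varphi_x^2=\tfrac12V'(\varphi),
\qquad (c-\sigma\varphi)\varphi_x^2=V(\varphi).
\end{equation}
No constant appears in the second formula, since both sides are integrable. By
that formula, the only possible nonzero critical value of $\varphi$ is
$M=c-A_1$. As $\varphi$ vanishes at infinity, $M\neq0$ and $\varphi$ ranges
between $0$ and $M$. If $M<0$, then $V(s)<0<c-\sigma s$ for small $s\neq0$,
contradicting \eqref{scalar}. So $M>0$, $0\leq\varphi\leq M$ and
$c-\sigma\varphi\geq A_1$.

The second-order equation in \eqref{scalar} is therefore regular. A zero of
$\varphi$ would be a double zero and would force $\varphi\equiv0$, so
$\varphi>0$. At every critical point we then have $\varphi=M$, and
$\varphi_{xx}<0$ because $V'(M)=-M^2g'(A_1)<0$. Hence there is exactly one
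critical point. Placing it at the origin and taking square roots in
\eqref{scalar} gives \eqref{firstorder}.
\end{proof}

\section{Stability}\label{sec_stab}

Given a solitary wave $\vec\varphi$, we denote the distance to its orbit by
\begin{equation*}
\dist(\vec u)=\inf_{z\in\R}\|\vec u-\vec\varphi(\cdot-z)\|_X.
\end{equation*}

\begin{definition}
The wave $\vec\varphi$ is stable if to each $\epsilon>0$ there corresponds
$\delta>0$ with the following property: every solution $\vec u$ on an interval
$[0,T)$ with $\dist(\vec u(0))<\delta$ satisfies $\dist(\vec u(t))<\epsilon$
for $0\leq t<T$.
\end{definition}

\begin{theorem}[Chen, Liu and Qiao \cite{CLQ}]\label{thm_stability}
If $\sigma\leq1$, then every smooth solitary wave of \eqref{system} is stable.
\end{theorem}

Fix $\sigma\leq1$ and a smooth solitary wave $\vec\varphi=(\varphi,\psi)$ of
speed $c_0$. By Proposition \ref{prop_profile} and the reflection, we may assume
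that $c_0>A_1$ and that $\varphi$ has its maximum $M_0=c_0-A_1$ at the origin.

Call $\vec u=(u,\eta)\in X$ \emph{admissible} if $M=\sup u$ is positive and
$\sigma u\leq M$ on $\R$. The supremum is then attained, and we define the
\emph{speed} of $\vec u$ to be $c=M+A_1$. Thus
\begin{equation}\label{weights}
c-u\geq A_1,\qquad c-\sigma u\geq A_1,
\end{equation}
so that $G_c(u)$ is defined and bounded by a multiple of $|u|$. Finally, let
\begin{equation*}
d(c)=2\int_0^{c-A_1}s\sqrt{(c-\sigma s)\,g(c-s)}\,ds,\qquad c\geq A_1.
\end{equation*}

\begin{lemma}\label{lm_squares}
Let $\vec u$ be admissible with speed $c$, and let $\xi$ be a maximum point of
$u$. Then $cE(\vec u)-F(\vec u)-d(c)=R(\vec u)\geq0$, where
\begin{equation*}
R(\vec u)=\frac12\Int\Big[(c-\sigma u)\big(u_x+\sgn(x-\xi)\,G_c(u)\big)^2
+(c-u)\Big(\eta-\frac u{c-u}\Big)^2\Big]dx.
\end{equation*}
\end{lemma}

\begin{proof}
Completing the square in $\eta$, we find
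\begin{align}
2(cE-F)(\vec u)
&=\Int\big[(c-\sigma u)u_x^2+(c+A-u)u^2-2u\eta+(c-u)\eta^2\big]dx\nonumber\\
&=\Int\Big[(c-\sigma u)\big(u_x^2+G_c(u)^2\big)
+(c-u)\Big(\eta-\frac u{c-u}\Big)^2\Big]dx.\label{etasquare}
\end{align}
So $R(\vec u)-(cE-F)(\vec u)$ is the cross term of the first square. With
$K(r)=\int_0^r(c-\sigma s)G_c(s)\,ds$, this term equals
\begin{equation*}
\int_\xi^\infty K(u)_x\,dx-\int_{-\infty}^\xi K(u)_x\,dx=-2K(c-A_1)=-d(c).
\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lm_convex}
The function $d$ is $C^1$ and strictly convex, and
\begin{equation}\label{tangent}
d(c_0)=c_0E(\vec\varphi)-F(\vec\varphi),\qquad d'(c_0)=E(\vec\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $y=c-s$ and write $P=c-\sigma s=y+(1-\sigma)(c-y)$. Then
\begin{equation*}
d(c)=2\int_{A_1}^c(c-y)\sqrt P\sqrt{g(y)}\,dy,\qquad
d'(c)=\int_{A_1}^c\Big(3\sqrt P-\frac y{\sqrt P}\Big)\sqrt{g(y)}\,dy.
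\end{equation*}
Since $\sigma\leq1$, we have $P\geq y$, and $P$ is nondecreasing in $c$. The
last integrand is thus positive and nondecreasing in $c$, so $d'$ is strictly
increasing.

For $\lambda>0$ the pair $\lambda\vec\varphi$ is admissible with speed
$c_\lambda=A_1+\lambda M_0$. By Lemma \ref{lm_squares},
\begin{equation*}
h(\lambda)=c_\lambda E(\lambda\vec\varphi)-F(\lambda\vec\varphi)-d(c_\lambda)
\geq0,
\end{equation*}
and $h(1)=R(\vec\varphi)=0$ by \eqref{firstorder}. This is the first formula in
\eqref{tangent}. It also shows that $h'(1)=0$. By \eqref{critical},
$h'(1)=M_0\big(E(\vec\varphi)-d'(c_0)\big)$, and the second formula follows.
\end{proof}

By Lemma \ref{lm_convex}, the continuous function
$D(c)=d(c)-d(c_0)-d'(c_0)(c-c_0)$ is positive for $c\neq c_0$. Together, the two
lemmas give for every admissible $\vec u$ of speed $c$ the identity
\begin{equation}\label{key}
R(\vec u)+D(c)
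=c\big(E(\vec u)-E(\vec\varphi)\big)-\big(F(\vec u)-F(\vec\varphi)\big).
\end{equation}

\begin{lemma}\label{lm_limit}
Let $\vec u_n=(u_n,\eta_n)$ be admissible, with $E(\vec u_n)\to E(\vec\varphi)$
and $F(\vec u_n)\to F(\vec\varphi)$. Then $\dist(\vec u_n)\to0$ along a
subsequence.
\end{lemma}

\begin{proof}
Translate each $\vec u_n$ so that $u_n$ has a maximum at the origin. The
sequence is bounded in $X$, so the speeds $c_n$ are bounded, and \eqref{key}
gives
\begin{equation*}
R(\vec u_n)\to0,\qquad c_n\to c_0.
\end{equation*}
Along a subsequence, $\vec u_n\rightharpoonup\vec u=(u,\eta)$ weakly in $X$ and
$u_n\to u$ locally uniformly. In particular $u\leq u(0)=M_0$ and
$\sigma u\leq M_0$. By \eqref{weights}, the two expressions squared in
$R(\vec u_n)$ tend to zero in $L^2$. Moreover $G_{c_n}(u_n)$ and
$u_n/(c_n-u_n)$ converge locally uniformly to $G_{c_0}(u)$ and $u/(c_0-u)$.
Therefore
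\begin{equation}\label{limiteq}
u_x=-\sgn(x)\,G_{c_0}(u),\qquad \eta=\frac u{c_0-u}.
\end{equation}

Let $\alpha\leq0\leq\beta$ be the first and the last point at which $u=M_0$.
Both $u(\beta+\cdot)$ and $\varphi$ solve the autonomous equation
$v'=-G_{c_0}(v)$ on $(0,\infty)$, with values in the open interval
$I=\{s<M_0:\ c_0-\sigma s>0\}$, on which $G_{c_0}$ is smooth. Both tend to $M_0$
as $x\downarrow0$, so they are maximal solutions in $I$ and have a value in
common. By uniqueness they are translates of each other, and since they have the
same domain they are equal. The same argument applies to the left of $\alpha$.
Using the second equation of \eqref{limiteq}, we obtain
\begin{equation*}
\vec u=\vec\varphi(\cdot-\alpha)\ \text{ on }(-\infty,\alpha),\qquad
\vec u=\vec\varphi(\cdot-\beta)\ \text{ on }(\beta,\infty).
\end{equation*}
These two half-lines already carry the energy $E(\vec\varphi)$. By weak lower
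semicontinuity,
\begin{equation*}
E(\vec\varphi)+\frac12\int_\alpha^\beta u^2\,dx\leq E(\vec u)
\leq\lim_{n\to\infty}E(\vec u_n)=E(\vec\varphi).
\end{equation*}
Since $u$ is continuous and $u(0)>0$, this forces $\alpha=\beta=0$, that is,
$\vec u=\vec\varphi$. As $\|\vec u_n\|_X\to\|\vec\varphi\|_X$, the convergence
is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stability}]
Let $\epsilon_0=M_0/(2+|\sigma|)$. If $\dist(\vec u)\leq\epsilon_0$, then $u$ is
uniformly within $\epsilon_0$ of a translate of $\varphi$, so
$u\geq-\epsilon_0$ and $\sup u\geq(1+|\sigma|)\epsilon_0$. Hence
$\sigma u\leq\max\{u,|\sigma|\epsilon_0\}\leq\sup u$, and $\vec u$ is
admissible.

Suppose that $\vec\varphi$ is not stable. Since solutions are continuous in
$X$, there are $\epsilon\in(0,\epsilon_0]$, solutions $\vec u_n$ and times $t_n$
such that
\begin{equation*}
\dist(\vec u_n(0))\to0,\qquad \dist(\vec u_n(t_n))=\epsilon.
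\end{equation*}
The states $\vec u_n(t_n)$ are admissible. By conservation of $E$ and $F$, we
have $E(\vec u_n(t_n))\to E(\vec\varphi)$ and
$F(\vec u_n(t_n))\to F(\vec\varphi)$. This contradicts Lemma \ref{lm_limit}.
\end{proof}

\begin{remark}
For $0\leq\sigma\leq1$ and $c_0>A_1$ the argument also gives a global statement:
the translates of $\vec\varphi$ are the only maximizers of $F$ on the sphere
$\{E=E(\vec\varphi)\}$. Indeed, let $\vec u$ lie on this sphere. If $\sup u>0$,
then $\vec u$ is admissible and \eqref{key} gives
$F(\vec u)\leq F(\vec\varphi)$. In the case of equality, Lemma \ref{lm_limit}
applied to a constant sequence shows that $\vec u$ is a translate of
$\vec\varphi$. If $u\leq0$, then \eqref{etasquare} holds with $c=A_1$ and gives
$F(\vec u)\leq A_1E(\vec\varphi)=F(\vec\varphi)-D(A_1)<F(\vec\varphi)$.
\end{remark}

\end{document}
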